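\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,total={426pt,674pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\vec{n}}
\DeclareMathOperator{\dive}{div}

\title{A short proof of Leylekian's mean value criterion\\ for the clamped plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leylekian proved that, if a $C^4$ set with connected boundary minimises the first eigenvalue of the clamped plate at fixed volume, then the mean of its normalised first eigenfunction is, in absolute value, at least that of the ball, with equality only for the ball. We give a short proof of this theorem. One Green formula, applied to two test functions, yields both the optimality condition and an expression of the mean as a second order energy. The P\'olya--Szeg\H{o} and isoperimetric inequalities then conclude. We need no perturbation theory of eigenvalues, no simplicity, no unique continuation, no equality case in the P\'olya--Szeg\H{o} inequality, and no information on the symmetry or the sign of the eigenfunction of the ball.
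\end{abstract}

\section{Introduction}

The question of which clamped plate of given area has the lowest fundamental tone goes back to Rayleigh's \emph{Theory of Sound} of 1877. On a bounded open set $\Omega\subseteq\R^d$, $d\geq2$, with outward unit normal $\n$, the vibration modes are the nonzero real solutions $u\in H_0^2(\Omega)$ of
\[
\Delta^2u=\Gamma u\quad\text{in }\Omega,\qquad u=\partial_nu=0\quad\text{on }\partial\Omega,
\]
and the least eigenvalue is
\[
\Gamma(\Omega)=\min_{u\in H_0^2(\Omega)\setminus\{0\}}\frac{\int_\Omega(\Delta u)^2}{\int_\Omega u^2}.
\]
We write $|\Omega|$ for the volume of $\Omega$ and $|\partial\Omega|$ for the area of its boundary. Rayleigh's prediction, extended to every dimension, reads as follows.

\begin{conjecture}
Among bounded open sets of given volume, balls minimise $\Gamma$.
\end{conjecture}

Szeg\H{o} \cite{Sze} obtained the expected inequality when the first eigenfunction keeps one sign, which is not always the case. Mohr \cite{Moh} treated smooth planar minimisers through optimality conditions. Building on work of Talenti \cite{Tal}, Nadirashvili \cite{Nad} settled the case $d=2$, and Ashbaugh and Benguria \cite{AB} the cases $d=2,3$. Ashbaugh and Laugesen \cite{AL} showed that this method falls short for $d\geq4$. Leylekian \cite{Ley,Ley2} then found conditions under which a regular minimiser is a ball in higher dimension. Very recently, Bucur and Laugesen \cite{BL} simplified the planar proof, and proofs of the conjecture have appeared in preprints of Suragan \cite{Sur} for $d=4,5$ and of Dai, Sun and Zhang \cite{DSZ1,DSZ2} for all $d\geq4$.

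This note is about the main theorem of \cite{Ley}. Given $c>0$, an \emph{optimal shape} is a solution of
\begin{equation}\label{pb}
\min\{\Gamma(\Omega):\ \Omega\subseteq\R^d\text{ bounded and open},\ |\Omega|=c\},
\end{equation}
and the standing hypothesis of \cite{Ley} is that
\begin{equation}\label{RG}\tag{RG}
\Omega\text{ is of class }C^4\text{ and has connected boundary.}
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{Ley}}]\label{main}
Suppose that $\Omega$ solves \eqref{pb} and satisfies \eqref{RG}, and let $B$ be a ball of volume $c$. Any $L^2$-normalised first eigenfunctions $u$ of\/ $\Omega$ and $u_B$ of $B$ satisfy
\begin{equation}\label{M}\tag{M}
\left|\int_\Omega u\right|\geq\left|\int_Bu_B\right|,
\end{equation}
and the two sides agree exactly when $\Omega$ is a translate of $B$.
\end{theorem}

\begin{remark}
Theorem \ref{main} also follows from the full conjecture with its equality case, since $\Omega$ is then a ball. That route is much longer: the proofs in \cite{Sur,DSZ1,DSZ2} rest on a nonlinear transformation of the trial function and on fine estimates for Bessel functions. We use none of these results.
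\end{remark}

The proof in \cite{Ley} first shows that $\Gamma(\Omega)$ is simple, using derivatives of multiple eigenvalues, a splitting argument and a boundary unique continuation theorem. It deduces that $\Delta u$ is constant on $\partial\Omega$. It then symmetrises a quotient obtained by ``order reduction'', and compares it with the radial, one-signed eigenfunction of the ball. Equality is handled through analyticity and a theorem of Friedman and McLeod on extremal rearrangements.

We keep Leylekian's idea of passing to the operator $\Delta-\sqrt{\Gamma}$ and symmetrising there, but three changes remove all of this machinery. First, we differentiate the Rayleigh quotient of one transported eigenfunction instead of the eigenvalue, so that multiplicity plays no role. Second, we use the second order solution as a \emph{test function}. This expresses the mean of any eigenfunction as a boundary integral, which on the ball is bounded by the Cauchy--Schwarz inequality. Third, in case of equality we compare the perimeters of $\Omega$ and $B$ directly.

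The devices themselves are classical. Inner variations of a minimiser are standard in free boundary problems \cite{AC}. The resulting expression is Hadamard's formula (see \cite{BuL}), which for dilations is a Rellich identity. Bounding a perimeter by Cauchy--Schwarz is the usual step on level surfaces in proofs of the Faber--Krahn and Talenti inequalities (see \cite{Kes}); we need it on the boundary only.

Section \ref{sec:mean} contains the formula for the mean and section \ref{sec:shape} the optimality condition. Theorem \ref{main} is proved in section \ref{sec:proof}. Section \ref{sec:cons} recovers the other two main results of \cite{Ley}.

\section{A second order formula for the mean}\label{sec:mean}

In this section and the next, $\omega$ is a bounded open set of class $C^4$ and $u$ is an $L^2$-normalised eigenfunction on $\omega$, with eigenvalue $\Gamma$. By elliptic regularity \cite[Theorem 2.20]{GGS}, $u\in W^{4,p}(\omega)$ for every finite $p$, so $u\in C^3(\overline\omega)$. Green's formula gives
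\begin{equation}\label{green}
\int_\omega\Delta u\,\Delta\varphi-\Gamma\int_\omega u\varphi=\int_{\partial\omega}\Delta u\,\partial_n\varphi
\qquad\text{for all }\varphi\in C^2(\overline\omega)\text{ vanishing on }\partial\omega.
\end{equation}

For $\lambda>0$, consider the strictly convex problem
\[
S(\omega,\lambda):=\min_{v\in1+H_0^1(\omega)}\int_\omega\Big(v^2+\frac1\lambda|\nabla v|^2\Big).
\]
Its unique minimiser $y=y_{\omega,\lambda}$ solves $\Delta y=\lambda y$ in $\omega$ and $y=1$ on $\partial\omega$, and is radial if $\omega$ is a ball. Schauder theory, the strong maximum principle and Hopf's lemma \cite[Theorem 6.14, Theorem 3.5, Lemma 3.4]{GT}, applied to $(-\Delta+\lambda)(1-y)=\lambda>0$, show that $y\in C^2(\overline\omega)$, that $y<1$ in $\omega$ and that $\partial_ny>0$ on $\partial\omega$. Integrating $\dive(y\nabla y)=|\nabla y|^2+\lambda y^2$ gives
\begin{equation}\label{flux}
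\int_{\partial\omega}\partial_ny=\lambda S(\omega,\lambda).
\end{equation}

\begin{lemma}\label{mean}
If $\lambda=\sqrt\Gamma$ and $y=y_{\omega,\lambda}$, then $\displaystyle\lambda^2\int_\omega u=\int_{\partial\omega}\Delta u\,\partial_ny$.
\end{lemma}

\begin{proof}
As $u\in H_0^2(\omega)$, we have $\int_\omega\Delta u\,\Delta y=\lambda\int_\omega y\,\Delta u=\lambda\int_\omega u\,\Delta y=\Gamma\int_\omega uy$. Now take $\varphi=y-1$ in \eqref{green}.
\end{proof}

\section{Shape variations and the optimality condition}\label{sec:shape}

Lemma \ref{mean} calls for information on the boundary values of $\Delta u$. Let $V\in C_c^\infty(\R^d,\R^d)$. For small $|t|$, the map $\Phi_t=\mathrm{id}+tV$ is a diffeomorphism of $\R^d$, and we set
\[
\omega_t:=\Phi_t^{-1}(\omega),\qquad u_t:=u\circ\Phi_t\in H_0^2(\omega_t),\qquad R(t):=\frac{\int_{\omega_t}(\Delta u_t)^2}{\int_{\omega_t}u_t^2}.
\]

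\begin{lemma}\label{var}
We have $\displaystyle\frac{d}{dt}\Big|_{t=0}|\omega_t|=-\int_{\partial\omega}V\cdot\n$ \ and \ $\displaystyle R'(0)=\int_{\partial\omega}(\Delta u)^2\,V\cdot\n$.
\end{lemma}

\begin{proof}
The Jacobian of $\Phi_t^{-1}$ is $1-t\dive V+O(t^2)$, which gives the first formula. Put $\varphi=V\cdot\nabla u$. By the chain rule, uniformly in $\omega$,
\begin{align*}
(\Delta u_t)\circ\Phi_t^{-1}&=\Delta u+t\Big(2\sum_{i,j}\partial_iV_j\,\partial_{ij}u+\Delta V\cdot\nabla u\Big)+O(t^2)\\
&=\Delta u+t\,(\Delta\varphi-V\cdot\nabla\Delta u)+O(t^2).
\end{align*}
Changing variables, and using $-\int_\omega u^2\dive V=2\int_\omega u\varphi$, we get
\begin{align*}
\int_{\omega_t}(\Delta u_t)^2&=\Gamma+t\int_\omega\Big(2\Delta u\,\Delta\varphi-\dive\big((\Delta u)^2V\big)\Big)+O(t^2),\\
\int_{\omega_t}u_t^2&=1+2t\int_\omega u\varphi+O(t^2).
\end{align*}
Since $\nabla u=0$ on $\partial\omega$, formula \eqref{green} applies to $\varphi$, whence
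\[
R'(0)=2\int_{\partial\omega}\Delta u\,\partial_n\varphi-\int_{\partial\omega}(\Delta u)^2\,V\cdot\n.
\]
For the same reason, on $\partial\omega$ the symmetric matrix $D^2u$ annihilates tangent vectors, so it equals $(\Delta u)\,\n\otimes\n$. Therefore $\partial_n\varphi=\Delta u\;V\cdot\n$, and the second formula follows.
\end{proof}

\begin{proposition}\label{opt}
Set $g:=2/\sqrt{d|\omega|}$.
\begin{enumerate}
\item[(a)] If $\omega$ is an optimal shape and $\Gamma=\Gamma(\omega)$, then $(\Delta u)^2=g^2\Gamma$ everywhere on $\partial\omega$.
\item[(b)] If $\omega$ is a ball, then the average of $(\Delta u)^2$ over $\partial\omega$ is $g^2\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By scaling, $\omega$ minimises $|\cdot|^{4/d}\,\Gamma(\cdot)$ among all nonempty bounded open sets. As $R(t)\geq\Gamma(\omega_t)$ with equality at $t=0$, the function $t\mapsto|\omega_t|^{4/d}R(t)$ is minimal at $0$. By Lemma \ref{var}, the vanishing of its derivative means that $\int_{\partial\omega}\big((\Delta u)^2-g^2\Gamma\big)V\cdot\n=0$. Since $V$ is arbitrary and $\Delta u$ is continuous, (a) follows.

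(b) Let $\omega=B(0,\rho)$ and take $V(x)=x$ near $\overline\omega$. Then $R(t)=(1+t)^4\,\Gamma$, so Lemma \ref{var} gives $\rho\int_{\partial\omega}(\Delta u)^2=4\Gamma$. Divide by $\rho|\partial\omega|=d|\omega|$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $\Omega$ be a bounded $C^4$ open set and $B$ a ball of the same volume. We recall two classical facts. If $0\leq w\in H_0^1(\Omega)$, its Schwarz symmetrisation $w^*\in H_0^1(B)$ is equimeasurable with $w$ and satisfies the P\'olya--Szeg\H{o} inequality $\int_B|\nabla w^*|^2\leq\int_\Omega|\nabla w|^2$ \cite[Chapter 2]{Kes}. The isoperimetric inequality says that $|\partial\Omega|>|\partial B|$ unless $\Omega$ is a ball \cite[Theorem 14.1]{Mag}. Together they give a Saint-Venant type comparison for $S$.

\begin{lemma}\label{comp}
If\/ $0<\lambda\leq\kappa$, then $S(\Omega,\lambda)\geq S(B,\kappa)$, and equality forces $\Omega$ to be a ball.
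\end{lemma}

\begin{proof}
Let $y=y_{\Omega,\lambda}$ and $Y=y_{B,\kappa}$. The function $v=1-(1-y)^*\in1+H_0^1(B)$ is equimeasurable with $y$, and
\[
S(\Omega,\lambda)=\int_\Omega\Big(y^2+\frac1\lambda|\nabla y|^2\Big)\geq\int_B\Big(v^2+\frac1\kappa|\nabla v|^2\Big)\geq S(B,\kappa).
\]

Assume equality. Then $v=Y$ by uniqueness of the minimiser, so $y$ and $Y$ are equimeasurable. Recall that $y<1$ in $\Omega$, and that $y(p-s\n)=1-s\,\partial_ny(p)+O(s^2)$ uniformly in $p\in\partial\Omega$, with $\partial_ny>0$. For small $\varepsilon$, the set $\{y>1-\varepsilon\}$ is thus a layer along $\partial\Omega$ of thickness $\varepsilon/\partial_ny+O(\varepsilon^2)$. The same holds for $Y$ in $B$. Hence
\[
\int_{\partial\Omega}\frac1{\partial_ny}=\lim_{\varepsilon\to0^+}\frac{|\{y>1-\varepsilon\}|}{\varepsilon}=\lim_{\varepsilon\to0^+}\frac{|\{Y>1-\varepsilon\}|}{\varepsilon}=\int_{\partial B}\frac1{\partial_nY}.
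\]
Moreover, \eqref{flux} gives $\int_{\partial\Omega}\partial_ny=\lambda S(\Omega,\lambda)\leq\kappa S(B,\kappa)=\int_{\partial B}\partial_nY$. By the Cauchy--Schwarz inequality, and because $\partial_nY$ is constant,
\[
|\partial\Omega|^2\leq\int_{\partial\Omega}\partial_ny\int_{\partial\Omega}\frac1{\partial_ny}\leq\int_{\partial B}\partial_nY\int_{\partial B}\frac1{\partial_nY}=|\partial B|^2.
\]
So $\Omega$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda=\sqrt{\Gamma(\Omega)}$, $\kappa=\sqrt{\Gamma(B)}$ and $g=2/\sqrt{dc}$. By optimality, $\lambda\leq\kappa$.

On the connected set $\partial\Omega$, Proposition \ref{opt}(a) shows that the continuous function $\Delta u$ is a constant, equal to $\pm g\lambda$. By Lemma \ref{mean} and \eqref{flux}, $|\int_\Omega u|=g\,S(\Omega,\lambda)$.

On $\partial B$ it is the other factor in Lemma \ref{mean} that is constant: $\partial_ny_{B,\kappa}=\kappa S(B,\kappa)/|\partial B|$. By Proposition \ref{opt}(b) and Cauchy--Schwarz, the average of $|\Delta u_B|$ over $\partial B$ is at most $g\kappa$. Hence $|\int_Bu_B|\leq g\,S(B,\kappa)$.

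Lemma \ref{comp} now gives
\[
\left|\int_\Omega u\right|=g\,S(\Omega,\lambda)\geq g\,S(B,\kappa)\geq\left|\int_Bu_B\right|,
\]
and shows that equality forces $\Omega$ to be a ball. Conversely, if $\Omega$ is a translate of $B$, then $B$ is also an optimal shape satisfying \eqref{RG}. We may then exchange $(\Omega,u)$ and $(B,u_B)$ in \eqref{M}, which gives equality.
\end{proof}

\section{Two further consequences}\label{sec:cons}

The simplicity of the optimal eigenvalue, which is a prerequisite in \cite{Ley}, becomes a by-product here. The overdetermined criterion of \cite{Ley} follows as well, by the same appeal to Serrin's theorem as in that paper. Neither statement was used above.

\begin{corollary}[{\cite[Theorems 2 and 3]{Ley}}]
If\/ $\Omega$ is a $C^4$ optimal shape, then $\Gamma(\Omega)$ is simple. If in addition $\partial\Omega$ is connected and the first eigenfunction $u$ has $\partial_n\Delta u$ constant on $\partial\Omega$, then $\Omega$ is a ball.
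\end{corollary}

\begin{proof}
Fix $p\in\partial\Omega$. An eigenspace of dimension at least two would contain a normalised $u$ with $\Delta u(p)=0$, contradicting Proposition \ref{opt}(a).

For the second claim, normalise $u$ so that $\Delta u=g\lambda$ on $\partial\Omega$, in the notation of the previous proof. The function $(\Delta u+\lambda u)/(g\lambda)$ solves the Dirichlet problem defining $y=y_{\Omega,\lambda}$, so it equals $y$, and $\partial_ny$ is constant. Serrin's theorem \cite[Theorem 2]{Ser} states that a bounded connected $C^2$ open set is a ball if it carries a positive solution $w\in C^2(\overline\Omega)$ of $\Delta w+f(w)=0$, $f\in C^1(\R)$, with $w=0$ and $\partial_nw$ constant on the boundary. It applies to $w=1-y$, with $f(w)=\lambda(1-w)$.
\end{proof}

\begin{thebibliography}{DSZ26b}
\small
\bibitem[AB95]{AB} M. S. Ashbaugh and R. D. Benguria, On Rayleigh's conjecture for the clamped plate and its generalization to three dimensions, \emph{Duke Math. J.} 78 (1995), 1--17.
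\bibitem[AC81]{AC} H. W. Alt and L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981), 105--144.
\bibitem[AL96]{AL} M. S. Ashbaugh and R. S. Laugesen, Fundamental tones and buckling loads of clamped plates, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 23 (1996), 383--402.
\bibitem[BL13]{BuL} D. Buoso and P. D. Lamberti, Eigenvalues of polyharmonic operators on variable domains, \emph{ESAIM Control Optim. Calc. Var.} 19 (2013), 1225--1235.
\bibitem[BL26]{BL} D. Bucur and R. S. Laugesen, Rayleigh's conjecture for vibrating plates: simpler planar proof and nonlinear extensions, arXiv:2610.29840.
\bibitem[DSZ26a]{DSZ1} G. Dai, Y. Sun and Y. Zhang, Rayleigh's conjecture for clamped plates in dimensions four and five, arXiv:2611.29957.
\bibitem[DSZ26b]{DSZ2} G. Dai, Y. Sun and Y. Zhang, Rayleigh's conjecture for clamped plates in dimensions six and higher, arXiv:2612.19965.
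\bibitem[GGS10]{GGS} F. Gazzola, H.-C. Grunau and G. Sweers, \emph{Polyharmonic Boundary Value Problems}, Lecture Notes in Math. 1991, Springer, 2010.
\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem[Kes06]{Kes} S. Kesavan, \emph{Symmetrization and Applications}, World Scientific, 2006.
\bibitem[Ley23a]{Ley} R. Leylekian, Sufficient conditions yielding the Rayleigh Conjecture for the clamped plate, arXiv:2302.06313.
\bibitem[Ley23b]{Ley2} R. Leylekian, Towards the optimality of the ball for the Rayleigh Conjecture concerning the clamped plate, arXiv:2306.15523.
\bibitem[Mag12]{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
\bibitem[Moh75]{Moh} E. Mohr, \"Uber die Rayleighsche Vermutung: unter allen Platten von gegebener Fl\"ache und konstanter Dichte und Elastizit\"at hat die kreisf\"ormige den tiefsten Grundton, \emph{Ann. Mat. Pura Appl.} 104 (1975), 85--122.
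\bibitem[Nad95]{Nad} N. S. Nadirashvili, Rayleigh's conjecture on the principal frequency of the clamped plate, \emph{Arch. Rational Mech. Anal.} 129 (1995), 1--10.
\bibitem[Ser71]{Ser} J. Serrin, A symmetry problem in potential theory, \emph{Arch. Rational Mech. Anal.} 43 (1971), 304--318.
\bibitem[Sur26]{Sur} D. Suragan, Rayleigh's conjecture in dimensions four and five, arXiv:2611.11250.
\bibitem[Sze50]{Sze} G. Szeg\H{o}, On membranes and plates, \emph{Proc. Nat. Acad. Sci. U.S.A.} 36 (1950), 210--216.
\bibitem[Tal81]{Tal} G. Talenti, On the first eigenvalue of the clamped plate, \emph{Ann. Mat. Pura Appl.} 129 (1981), 265--280.
\end{thebibliography}

\end{document}
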